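# Secure Degrees of Freedom Region of the Two-User MISO Broadcast Channel with Arbitrary Alternating CSIT

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the two-user multiple-input single-output (MISO) broadcast channel with confidential messages (BCCM) when the channel state information at the transmitter (CSIT) of each user alternates between perfect ($\mathsf P$), delayed ($\mathsf D$) and none ($\mathsf N$). Mukherjee, Tandon and Ulukus gave a secure degrees of freedom (s.d.o.f.) region for this channel under the assumption that the state fractions satisfy $\lambda_{I_1I_2}=\lambda_{I_2I_1}$. We remove this assumption and determine the region in closed form for every distribution of the nine states and every number $M\ge2$ of transmit antennas.

The region depends on which channel vectors a delayed report may describe. We solve the problem both when a report describes its own slot and when it may describe any one past slot. The results also correct the earlier symmetric formula. For example, under the first convention, equal alternation between $\mathsf{DN}$ and $\mathsf{ND}$ has sum s.d.o.f. $4/5$ rather than $1$.

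## 1. Introduction

A wireless transmission reaches unintended receivers as well as the intended one. A transmitter with several antennas can still keep its messages confidential, to an extent that depends on what it knows about the channels. This paper concerns the basic instance of this problem, the fading two-user MISO BCCM, in which each receiver must decode its own message and learn essentially nothing about the other.

Fixed forms of CSIT are well understood. Without secrecy, the sum degrees of freedom are $2$ with perfect CSIT, $4/3$ with delayed CSIT [2], and $1$ when one channel is unknown [5]. With secrecy, the sum s.d.o.f. is $2$ with perfect CSIT, $1$ with delayed CSIT [3], and $0$ with none. Reference [6] treats a wiretap channel in which only the legitimate receiver supplies delayed CSIT. The regions of the fixed states $\mathsf{PD}$ and $\mathsf{DN}$ are found in [1].

Alternating CSIT was introduced in [7], and asymmetric variants without secrecy appear in [8], [9]. The work closest to ours is that of Mukherjee, Tandon and Ulukus [1], who considered confidential messages with all nine states and symmetric fractions. For the four states in $\{\mathsf P,\mathsf D\}^2$, Awan, Zaidi and Sezgin [10] found the single-message s.d.o.f. without symmetry, and gave inner and outer bounds for two messages. One particular $K$-user pattern is treated in [11]. To our knowledge, the region for general fractions was not known.

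In this paper, we determine that region. For achievability, we count delivered symbols and secret keys separately, and encrypt each round with the keys of the previous round. Such use of keys is familiar from channels with feedback [12], [13], and our one-slot schemes adapt known ones [2]–[4], [7], [15], [16]. The new steps are a single feasibility condition for combining them and an allocation that meets this condition throughout the region.

For the converse, we use a one-slot form of the aligned image set bound of Davoodi and Jafar [5]. The main new step applies it to a virtual receiver that switches between the two real receivers according to the CSIT state.

Our contributions are: a) the exact region for all state fractions; b) the exact region when delayed reports may be moved between slots; and c) a necessary and sufficient condition for the formula of [1] to hold when each report describes its own slot.

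## 2. System Model

The transmitter has $M\ge2$ antennas. Receivers 1 and 2 observe

$$Y(t)=\mathbf H_1(t)\mathbf X(t)+N_1(t),\qquad Z(t)=\mathbf H_2(t)\mathbf X(t)+N_2(t),$$

where $\mathbb E\|\mathbf X(t)\|^2\le P$ and the noises are independent $\mathcal{CN}(0,1)$. The channel vectors are independent across users and i.i.d. over time. Each has a density on $\mathbb C^M$ and satisfies $\mathbb E\log(1+\|\mathbf H_i\|)<\infty$. The two densities need not be equal or bounded. Both receivers know the collection $\Omega$ of all channel vectors.

In slot $t$, user $i$ has one of three CSIT states:

- $\mathsf P$: the transmitter knows $\mathbf H_i(t)$ from slot $t$ onward.
- $\mathsf D$: the transmitter knows $\mathbf H_i(t)$ from slot $t+1$ onward.
- $\mathsf N$: the transmitter never learns $\mathbf H_i(t)$.

The state sequence is deterministic and known to all, and the joint state $I_1I_2$ has limiting frequency $\lambda_{I_1I_2}$.

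We call this the model with *slot-tied* reports, and also consider two variants. With *movable* reports, a $\mathsf D$ slot $t$ of user $i$ reveals one vector $\mathbf H_i(t')$, where $t'\le t$ is fixed by the code. With *unrestricted* reports, it reveals all of $\mathbf H_i(1),\dots,\mathbf H_i(t)$.

The messages $W_1,W_2$ are independent and uniform, and the encoder may randomize. A rate pair is achievable if both error probabilities, as well as $\frac1nI(W_1;Z^n,\Omega)$ and $\frac1nI(W_2;Y^n,\Omega)$, vanish as $n\to\infty$. The s.d.o.f. region is the closure of the set of pairs $d_i=\lim_{P\to\infty}R_i/\log P$.

The marginal fractions of perfect and delayed CSIT are

$$\begin{aligned}
p_1&=\lambda_{PP}+\lambda_{PD}+\lambda_{PN},&\delta_1&=\lambda_{DP}+\lambda_{DD}+\lambda_{DN},\\
p_2&=\lambda_{PP}+\lambda_{DP}+\lambda_{NP},&\delta_2&=\lambda_{PD}+\lambda_{DD}+\lambda_{ND}.
\end{aligned}$$

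We also define

$$q_i=p_i+\delta_i,\qquad \xi=\lambda_{PD}+\lambda_{DP}+2\lambda_{DD},$$

$$\lambda_0=\lambda_{DD}+\lambda_{DN}+\lambda_{ND}+\lambda_{NN}=1-p_1-p_2+\lambda_{PP}.$$

Let $\mathcal P_i,\mathcal D_i,\mathcal N_i$ be the sets of slots in which user $i$ has state $\mathsf P,\mathsf D,\mathsf N$, and let $\mathcal F$ be the set in which neither user has state $\mathsf N$. We write $|\mathcal T|$ for the fraction of time occupied by a set of slots $\mathcal T$, and $a^+=\max(a,0)$. Throughout, $\{i,j\}=\{1,2\}$.

## 3. Main Results and Discussion

**Theorem 1.** *Let*

$$L=\max\left\{\lambda_{NN},\ \frac{\lambda_{NN}+\lambda_{DN}}2,\ \frac{\lambda_{NN}+\lambda_{ND}}2,\ \frac{\lambda_0}3\right\}.$$

*For arbitrary state fractions and slot-tied reports, the s.d.o.f. region consists of the non-negative pairs that satisfy, for both choices of $(i,j)$,*

$$d_i\le1-L,\tag{1}$$

$$d_1+d_2\le q_1+q_2,\tag{2}$$

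$$3d_i+d_j\le2+p_1+p_2,\tag{3}$$

$$d_1+d_2+(d_1-q_j)^++(d_2-q_j)^+\le1+p_i,\tag{4}$$

$$3d_i+2d_j+2(d_j-q_j)^+\le2+2p_i+p_j+\xi.\tag{5}$$

**Theorem 2.** *a) For arbitrary state fractions and movable reports, the region is given by (2)–(4) and $0\le d_i\le1-L'$, where*

$$L'=\max\left\{\lambda_0-\delta_1-\delta_2,\ \frac{\lambda_0-\delta_1}2,\ \frac{\lambda_0-\delta_2}2,\ \frac{\lambda_0}3\right\}.$$

*b) With unrestricted reports and $\delta_1,\delta_2>0$, the region is given by (3), $0\le d_i\le1-\lambda_0/3$, and $d_1+d_2\le1+\min(p_1,p_2)$.*

Sections 4 and 5 prove the achievability of Theorem 1, and Section 6 proves its converse. Theorem 2 is proved in Appendix B.

#### Remark 1. [Special cases]

The wiretap channel with nine arbitrarily alternating states has exactly $1-L$ s.d.o.f. This contains the value $1-\lambda_{DD}/3$ of [10]. Bound (4) contains the regions $d_1+d_2\le1$ for $\mathsf{PD}$ and $d_1+d_2\le1/2$ for $\mathsf{DN}$, which are derived separately in [1]. Bounds (2) and (3) are the direct asymmetric forms of bounds in [1].

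#### Remark 2. [Symmetric fractions]

Under symmetry, write $\lambda_P=p_i$, $\lambda_D=\delta_i$ and $\lambda_N=1-q_i$. The two middle terms of $L$ equal $\frac14\lambda_{NN}+\frac14(\lambda_0-\lambda_{DD})$, which is at most $\max(\lambda_{NN},\lambda_0/3)$. Bound (4) follows from (2) and (3). Thus (1)–(4) describe exactly the region stated in [1, Theorem 1].

Given (2), the two bounds (5) reduce to

$$3d_i+2d_j\le2+3\lambda_P+2(\lambda_D-\lambda_{DN}).\tag{6}$$

This additional constraint is redundant *if and only if*

$$4\lambda_{DN}\le\max\{2\lambda_N,\ 3\lambda_D-\lambda_N\}.\tag{7}$$

Indeed, (2) and (3) give

$$3d_1+2d_2=\tfrac12(3d_1+d_2)+\tfrac32(d_1+d_2)\le1+\lambda_P+\tfrac32\min\{1+\lambda_P,\ 2(\lambda_P+\lambda_D)\}.$$

Condition (7) says precisely that this is at most the right side of (6). If (7) fails, then $2\lambda_D>\lambda_N$ and $\lambda_D>\lambda_{NN}$. The displayed value is then attained within (1)–(4): at $d_1=d_2=(1+\lambda_P)/2$ if $\lambda_D\ge\lambda_N$, and at $(\lambda_P+\lambda_N,\ \lambda_P+2\lambda_D-\lambda_N)$ otherwise.

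#### Remark 3. [The meaning of a delayed report]

The discrepancy with [1], to whose arXiv version we refer, has a simple source. Its converse treats $\mathsf P$ as an enhancement of $\mathsf D$, which presumes slot-tied reports. Its scheme $S_3^1$ reports the channels of earlier $\mathsf N$ slots, which requires movable reports. These conventions have different regions.

- With slot-tied reports and $\lambda_{DN}=\lambda_{ND}=1/2$, the region is $3d_1+2d_2\le2$, $2d_1+3d_2\le2$. The sum s.d.o.f. is $4/5$, whereas the formula of [1] gives $1$.
- With movable or unrestricted reports, $\lambda_{DD}=1/3$ and $\lambda_{NN}=2/3$, the pair $(2/3,0)$ is achievable, whereas that formula gives $d_1\le1/3$.

#### Remark 4. [Marginals do not determine the sum s.d.o.f.]

Equal alternation between $\mathsf{DD}$ and $\mathsf{NN}$ has the same marginals as equal alternation between $\mathsf{DN}$ and $\mathsf{ND}$. With slot-tied reports, their sum s.d.o.f. are $1$ and $4/5$, respectively. The parameter $\xi$ captures the benefit of learning both channels of the same slot.

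#### Remark 5. [An asymmetric example]

Let $\lambda_{DN}=\theta\le1/2$ and $\lambda_{ND}=1-\theta$. Theorem 1 gives

$$\text{sum s.d.o.f.}=\min\left\{\tfrac12+\theta,\ \tfrac{2+\theta}3,\ \tfrac45\right\}.$$

At $\theta=1/4$, the maximum is attained only at $(1/4,1/2)$.

## 4. Constituent Schemes

We use two antennas and ignore the receiver noise until the end of this section. Let $\mathbf e=(1,0)^T$, and let $\mathbf H_i^\perp$ be a unit vector with $\mathbf H_i\mathbf H_i^\perp=0$. Almost surely, all channel coefficients are nonzero and $\mathbf H_1,\mathbf H_2$ are linearly independent.

We keep track of three resources.

- A *data symbol* of user $i$ is a symbol that receiver $i$ can recover. It need not be secret.
- A *key* of user $i$ is a linear form in the symbols that the transmitter and receiver $i$ can compute, and that lies outside the span of the observations of receiver $j$.
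- A *broadcast* delivers one linear form $c$, known to the transmitter, to both receivers. Any unused slot supplies one through $\mathbf X=c\,\mathbf e$.

### 4.1 One-Slot Schemes

In Table 1, $u$ and $v$ denote data of users 1 and 2, and $w$ denotes artificial noise. Bold symbols have two entries. The data and key columns list user 1 first, and each entry can be read off from the input.

| Scheme | CSIT used | Input $\mathbf X$ | Data | Keys | Fraction of time |
|---|---|---|---|---|---|
| $S_{PP}$ | $\mathsf{PP}$ | $u\mathbf H_2^\perp+v\mathbf H_1^\perp$ | $u$; $v$ | $u$; $v$ | $x_{PP}$ |
| $S_{PD}$ | $\mathsf{PD}$ | $u\mathbf e+w\mathbf H_1^\perp$ | $u$; none | $u$; $\mathbf H_2\mathbf X$ | $x_{PD}$ |
| $S_{DD}$ | $\mathsf{DD}$ | $\mathbf w$ | none; none | $\mathbf H_1\mathbf w$; $\mathbf H_2\mathbf w$ | $x_{DD}$ |
| $A_1$ | $\mathsf{NP}$ | $u\mathbf H_2^\perp$ | $u$; none | $u$; none | $a_1$ |
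| $B_1$ | $\mathsf{ND}$ | $\mathbf u$, with a later broadcast of $\mathbf H_2\mathbf u$ | $u_1,u_2$; none | $u_1$; none | $b_1$ |
| $A_1'$ | $\mathsf{PN}$ | $u\mathbf e+w\mathbf H_1^\perp$ | $u$; none | $u$; none | $\alpha_1$ |
| $B_1'$ | $\mathsf{DN}$ | $\mathbf w$ | none; none | $\mathbf H_1\mathbf w$; none | $\beta_1$ |

*Table 1: One-slot schemes. Exchanging the users defines $S_{DP},A_2,B_2,A_2',B_2'$. The fraction $b_i$ does not include the broadcast.*

### 4.2 Saving and Spending Broadcasts

Pairing one of $A_1,B_1$ with one of $A_2,B_2$ gains one broadcast.

- **$A_1$ with $A_2$.** Add $c\,\mathbf e$ to both inputs. Each receiver gets $c$ alone in one slot and removes it from the other.
- **$A_1$ with $B_2$.** Add $c\,\mathbf e$ to the input of $A_1$, where $c=\mathbf H_1\mathbf v$ is the broadcast required by $B_2$. Receiver 2 gets $c$, and receiver 1 already knows it. The pair $B_1,A_2$ is symmetric.
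- **$B_1$ with $B_2$.** Broadcast the sum of the two required forms. Each receiver already knows one summand.

In each case, both receivers obtain exactly the spans they would obtain from separate broadcasts.

A spare broadcast can carry one new data symbol for either user. In the following two cases it gives one new data symbol to *each* user.

- **$S_{PD}$ with one broadcast.** Replace $w$ by $u'+v$ and broadcast $\mathbf H_2(u\mathbf e+u'\mathbf H_1^\perp)$. Receiver 1 obtains exactly $u,u'$. Receiver 2 obtains exactly $v$ and the broadcast. The keys are $u$ and $v$. The scheme $S_{DP}$ is symmetric.
- **$S_{DD}$ with two broadcasts.** Replace $\mathbf w$ by $\mathbf u+\mathbf v$ and broadcast $\mathbf H_2\mathbf u$ and $\mathbf H_1\mathbf v$. Receiver 1 obtains exactly $\mathbf u,\mathbf H_1\mathbf v$, and receiver 2 obtains exactly $\mathbf v,\mathbf H_2\mathbf u$. The keys are $u_1$ and $v_1$.

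### 4.3 A Feasibility Condition and the Security Guarantee

**Lemma 1.** *Assign disjoint fractions of time to the schemes of Table 1, each within states that supply the CSIT it uses. Put*

$$x=x_{PP}+x_{PD}+x_{DP}+x_{DD},\qquad \nu_i=\alpha_i+\beta_i,\qquad d_i=x+a_i+b_i+\nu_i,$$

$$\Delta_1=x_{DP}+x_{DD}+\beta_1+b_2,\qquad \Delta_2=x_{PD}+x_{DD}+\beta_2+b_1.$$

*Then $(d_1,d_2)$ is in the s.d.o.f. region if*

$$\max\{\Delta_1,\Delta_2,b_1+b_2,\beta_1+\beta_2\}+\max\{d_1+\nu_2,\ d_2+\nu_1\}\le1.\tag{8}$$

Here $d_i$ is the key rate of user $i$, and $\Delta_i$ is the amount of its delayed CSIT that is used.

*Proof.* **Counting.** Let $s_i=a_i+b_i$. Unused slots and pairings supply broadcasts at rate

$$(1-x-\nu_1-\nu_2-s_1-s_2)+\min(s_1,s_2)=1-\max\{d_1+\nu_2,\ d_2+\nu_1\}.$$

The schemes $B_1,B_2$ require $b=b_1+b_2$ of them. By Table 1, the key rate of user $i$ minus its data rate is $e_i=\Delta_i-b$.

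Up to $\xi'=x_{PD}+x_{DP}+2x_{DD}$ further broadcasts can serve both users. Raising the data rates to at least $d_1,d_2$ therefore costs

$$e_1^++e_2^+-\min\{\xi',e_1^+,e_2^+\}=\max\{0,\ e_1,\ e_2,\ e_1+e_2-\xi'\}.$$

Adding $b$ gives the first maximum in (8). Hence the supply suffices.

Multiply all fractions by a large integer $\ell$ and round. We obtain a *round* of $\ell+O(1)$ slots in which user $i$ gets $r_i=\ell d_i-O(1)$ data symbols and $r_i$ keys. Surplus data symbols are treated as artificial noise, and surplus keys are discarded. Different instances of the schemes use disjoint symbols. Consequently, the keys of each user are linearly independent modulo the other receiver's observations of that round.

**Chaining.** Run $\kappa$ rounds over $\kappa+1$ frames. Round $g$ has its Table 1 slots in frame $g$ and its broadcasts in frame $g+1$. In the last frame, the new symbols are set to zero. This schedule is causal for every order of the states within a frame.

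Let $\mathbf u_g,\mathbf v_g$ be the data of round $g$, and let $\mathbf k_{1,g},\mathbf k_{2,g}$ be its keys. Take $\mathbf u_1,\mathbf v_1$ to be artificial noise. For $g<\kappa$, set

$$\mathbf u_{g+1}=\mathbf k_{1,g}+\mathbf m_{1,g},\qquad \mathbf v_{g+1}=\mathbf k_{2,g}+\mathbf m_{2,g},$$

where $\mathbf m_i=(\mathbf m_{i,g})_g$ holds the confidential symbols. Receiver $i$ recovers its data and keys, and hence $\mathbf m_i$.

We claim that, with $\mathbf m_2=0$, every value of $\mathbf m_1$ admits a value of the artificial noise for which receiver 2 observes zero. Set all symbols of round $\kappa$ to zero and work backward. Given $\mathbf u_{g+1}$, linear independence lets us choose the symbols of round $g$ so that receiver 2 observes zero and $\mathbf k_{1,g}=\mathbf u_{g+1}-\mathbf m_{1,g}$. Both $\mathbf v_g$ and $\mathbf k_{2,g}$ then vanish, since they are linear in those observations. This is consistent with $\mathbf m_2=0$ and proves the claim.

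Thus, at receiver 2, the columns multiplying $\mathbf m_1$ lie in the span of the artificial noise columns. The symmetric statement holds at receiver 1.

**Receiver noise and outer coding.** Let the vector $\mathbf s$ of all confidential and artificial noise symbols have independent entries, uniform on the unit disc. Scale each nonzero precoding matrix to have norm $\sqrt{P/\dim\mathbf s}$. This enforces the power constraint, uses only available CSIT, and changes no span.

For a fixed matrix $\mathbf A$,

$$I(\mathbf s;\sqrt P\mathbf A\mathbf s+\mathbf N)/\log P\to\operatorname{rank}\mathbf A,$$

and likewise for subvectors of $\mathbf s$. The logarithmic moment assumption permits averaging over the channels by dominated convergence. For the outputs $\mathbf Y,\mathbf Z$ of one chain, we get

$$I(\mathbf m_1;\mathbf Y|\Omega)=(\kappa-1)r_1\log P+o(\log P),\qquad I(\mathbf m_1;\mathbf Z|\mathbf m_2,\Omega)=o(\log P),$$

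and the symmetric relations for user 2.

Now split a long block into $\kappa+1$ equal frames. Each frame has state fractions $\lambda_{I_1I_2}+o(1)$, so we can run $n/((\kappa+1)(\ell+O(1)))$ independent copies of the chain in parallel. These copies form a memoryless channel with independent inputs $\mathbf m_1,\mathbf m_2$.

On such a channel, two independent random wiretap codes achieve all non-negative rates with

$$R_1<I(\mathbf m_1;\mathbf Y|\Omega)-I(\mathbf m_1;\mathbf Z|\mathbf m_2,\Omega),\qquad R_2<I(\mathbf m_2;\mathbf Z|\Omega)-I(\mathbf m_2;\mathbf Y|\mathbf m_1,\Omega)$$

per copy. This is the inner bound of [14] with independent auxiliary variables; see also [3]. Letting $P\to\infty$ and then $\kappa,\ell\to\infty$ proves the lemma. ∎

## 5. Achievability

Fix a pair satisfying (1)–(5), and label the users so that $d_1\ge d_2$. Put

$$d'=d_2-\lambda_{PP},\qquad \sigma=d_1+d_2-p_1-p_2=d_1+d'-1+\lambda_0.$$

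We use $S_{PP}$ in every $\mathsf{PP}$ slot and distinguish three cases.

### 5.1 Case A: $d'\le0$

It suffices to achieve $(1-L,\lambda_{PP})$. Use $A_1$ in states $\mathsf{DP},\mathsf{NP}$, and $A_1'$ in states $\mathsf{PD},\mathsf{PN}$. Place $B_1'$ in states $\mathsf{DN},\mathsf{DD}$ and $B_1$ in states $\mathsf{ND},\mathsf{DD}$, subject to $\beta_1,b_1\le L$. The largest possible value of $\beta_1+b_1$ is

$$\min\{2L,\ L+\lambda_{DN}+\lambda_{DD},\ L+\lambda_{ND}+\lambda_{DD},\ \lambda_0-\lambda_{NN}\}.$$

By the definition of $L$, this is at least $\lambda_0-L$. Choose $\beta_1+b_1=\lambda_0-L$. The key rates are then $(1-L,\lambda_{PP})$, and the two maxima in (8) are at most $L$ and $1-L$.

### 5.2 Case B: $d'>0$ and $\sigma\le0$

A slot with exactly one $\mathsf P$ can serve either user $i$, through $A_i$ or $A_i'$. Such slots have fraction $p_1+p_2-2\lambda_{PP}$, so we can give $d_i-\lambda_{PP}$ of them to user $i$. The first maximum in (8) is zero. The second is at most the total assigned fraction, so (8) holds.

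### 5.3 Case C: $d'>0$ and $\sigma>0$

We use all the perfect CSIT and a total amount $\sigma$ of delayed CSIT.

**Step 1: Dividing the delayed CSIT between the users.** Define

$$\bar\Delta_1=\lambda_{DN}+\lambda_{DD}+\min(\lambda_{DP},d'),\qquad \bar\Delta_2=\lambda_{ND}+\lambda_{DD}+\min(\lambda_{PD},d').$$

We have $\bar\Delta_1+\bar\Delta_2\ge\sigma$. If $\bar\Delta_i=\delta_i$ for both users, this is (2). Otherwise the sum is at least $d'+\lambda_0-\lambda_{NN}$, which is at least $\sigma$ by (1).

If both $\bar\Delta_i\ge\sigma/2$, take $\Delta_1=\Delta_2=\sigma/2$. If $\bar\Delta_j<\sigma/2$, take $\Delta_j=\bar\Delta_j$ and $\Delta_i=\sigma-\bar\Delta_j$. In both cases $\Delta_k\le\bar\Delta_k$ for $k=1,2$.

Write $\Delta=\max(\Delta_1,\Delta_2)$ and $C_k=p_k+\Delta_k$. We claim that

$$\Delta+\max\{d_1,C_1,C_2\}\le1,\tag{9}$$

$$\Delta+\sigma+\max\{d_2+C_1,\ d_1+C_2\}\le2+\xi\qquad\text{if }d_2\ge|\mathcal F|.\tag{10}$$

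Bounds (3), (4) and (5) give, respectively and for both choices of $(i,j)$,

$$\sigma\le2(1-d_1),\qquad \sigma+p_i\le1,\qquad 2\sigma+d_j+p_i\le2+\xi.\tag{11}$$

These prove the claim for the equal split.

For the unequal split, $\Delta=\Delta_i$ and $\Delta+C_j=\sigma+p_j$, so (11) covers the terms containing $C_j$. It remains to check

$$\Delta_i+d_1\le1,\qquad 2\Delta_i+p_i\le1,\qquad 2\Delta_i+\sigma+d_j+p_i\le2+\xi,\tag{12}$$

where the last inequality is needed only if $d_2\ge|\mathcal F|$.

- If $\bar\Delta_j=\delta_j$, then $\Delta_i=d_1+d_2-p_i-q_j$. The first two inequalities follow from (4). The third reads $3d_i+4d_j-2q_j\le2+2p_i+p_j+\xi$ and follows from (5).
- If $\bar\Delta_j<\delta_j$, then $d'<\max(\lambda_{PD},\lambda_{DP})$, so $d_2<|\mathcal F|$. Here $\Delta_i=d_1-1+\tau$, where $\tau=\lambda_{NN}+\lambda_{DN}$ for $i=1$ and $\tau=\lambda_{NN}+\lambda_{ND}$ for $i=2$. Bound (1) gives $\Delta_i\le\tau/2\le1-d_1$. Since $\tau\le1-p_i$, the first two inequalities follow.

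**Step 2: Choosing the slots.** We choose sets $\mathcal C_i$ with $\mathcal P_i\subseteq\mathcal C_i\subseteq\mathcal P_i\cup\mathcal D_i$ and $|\mathcal C_i|=C_i$. The CSIT of user $i$ will be used exactly on $\mathcal C_i$. Let $x=|\mathcal C_1\cap\mathcal C_2|$.

There is a choice with $x\le d_2$. Fill the delayed part of $\mathcal C_1$ in the order $\mathsf{DN},\mathsf{DD},\mathsf{DP}$. Fill that of $\mathcal C_2$ in the order $\mathsf{ND},\mathsf{DD},\mathsf{PD}$, overlapping as little as possible within $\mathsf{DD}$. Then

$$x-\lambda_{PP}=\max\{0,\ \Delta_1-\lambda_{DN}-\lambda_{DD},\ \Delta_2-\lambda_{ND}-\lambda_{DD},\ \sigma-\lambda_0+\lambda_{NN}\}\le d',$$

by $\Delta_i\le\bar\Delta_i$ and (1).

Among all choices with $x\le d_2$, take one that maximizes $x$. It exists because the possible fractions form a compact polytope. It has the following property.

> $(*)$ If $x<d_2$ and $|(\mathcal C_i\setminus\mathcal C_j)\cap\mathcal D_i|>0$ for both users, then $x=|\mathcal F|$.

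Otherwise, take a small part of $\mathcal F\setminus(\mathcal C_1\cap\mathcal C_2)$ on which the state and both memberships are constant. Each user $i$ whose set misses this part has state $\mathsf D$ there. For each such user, move an equal amount of $(\mathcal C_i\setminus\mathcal C_j)\cap\mathcal D_i$ onto this part. This increases $x$, a contradiction.

**Step 3: Assigning the schemes.** On $\mathcal C_1\cap\mathcal C_2$, use $S_{I_1I_2}$ in state $I_1I_2$. Put

$$\mu=C_1-d_2=d_1-C_2,\qquad \nu_1=\mu^+,\qquad \nu_2=(-\mu)^+.$$

Since $x\le d_2\le d_1$, we have $\nu_i\le C_i-x$. Within $\mathcal C_i\setminus\mathcal C_j$, assign a fraction $\nu_i$ of time to $B_i'$ and $A_i'$, taking the delayed slots first. Assign the remaining delayed slots to $B_j$ and the remaining perfect slots to $A_j$.

The key rate of user $j$ is $C_i-\nu_i+\nu_j=d_j$, as required. Also,

$$\max\{d_1+\nu_2,\ d_2+\nu_1\}=\max\{d_1,C_1,C_2\}.$$

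One of $\beta_1,\beta_2$ is zero, so $\beta_1+\beta_2\le\Delta$. If $b_1+b_2\le\Delta$, then (9) gives (8), and we are done.

Suppose instead that $b_1+b_2>\Delta$. Each $b_i$ is at most $\Delta$, so both are positive. Hence $\alpha_1=\alpha_2=0$ and $x<d_2$. By $(*)$, the $S$ schemes occupy all of $\mathcal F$. Therefore (10) applies, and

$$b_1+b_2+\beta_1+\beta_2=\sigma-\xi.$$

Let $\eta=(b_1+b_2-\Delta)/2\le\min(b_1,b_2)$. Change a fraction $\eta$ of time from $B_1$ to $B_2'$, and another fraction $\eta$ from $B_2$ to $B_1'$. This preserves the key rates, both $\Delta_i$, and $\nu_1-\nu_2=\mu$. Afterward,

$$b_1+b_2=\Delta,\qquad \nu_1+\nu_2=\beta_1+\beta_2=\sigma-\xi-\Delta\le\Delta.$$

The first maximum in (8) is now $\Delta$. Solving for $\nu_1,\nu_2$ and using (10) gives

$$2(\Delta+d_j+\nu_i)=\Delta+\sigma+d_j+C_i-\xi\le2.$$

Thus (8) holds, which completes the proof of achievability. ∎

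## 6. Proof of the Converse

### 6.1 Comparison Lemmas

Let $\Theta$ consist of the messages and the encoder's private randomness. For a set $\mathcal A$ of messages and output symbols, define

$$J(\mathcal A)=\frac{I(\Theta;\mathcal A|\Omega)}{n\log P},\qquad J(\mathcal A|\mathcal B)=J(\mathcal A\cup\mathcal B)-J(\mathcal B).$$

Distinct outputs are independent given $(\Theta,\Omega)$. Therefore $J$ obeys the usual rules for discrete entropy: it is non-negative and monotone, satisfies the chain rule, and decreases under conditioning. A single output has $J\le(1+o(1))/n$, where $o(1)$ refers to $P\to\infty$ and is uniform over codes and slots.

Write $f\lesssim g$ if $\limsup_{P\to\infty}\limsup_{n\to\infty}(f-g)\le0$, and $f\approx g$ if this holds in both directions. Let $Y,Z$ denote the complete output sequences, and put $y=J(Y)\lesssim1$ and $z=J(Z)\lesssim1$. Fano's inequality and confidentiality give

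$$J(W_1|Y)\approx0,\quad J(W_1|Z)\approx d_1,\quad J(Y|W_1)\approx y-d_1,\quad J(Z_{\mathcal T}|W_1)\approx J(Z_{\mathcal T})\tag{13}$$

for every set of slots $\mathcal T$. Every relation below has a mirror image with the users exchanged, which we denote by a prime.

The following one-slot version of the bound in [5] is proved in Appendix A.

**Lemma 2.** *Let $(\mathbf X,U)$, $\mathbf H$, $N$ and $N'$ be independent, with $\mathbb E\|\mathbf X\|^2\le P$ and $N,N'\sim\mathcal{CN}(0,1)$. Let $\mathbf H$ have a density. Let $\mathbf G\ne0$ be a function of $U$ with $\mathbb E\log(1+\|\mathbf G\|)<\infty$. Then*

$$I(\mathbf X;\mathbf G\mathbf X+N'|U)\le I(\mathbf X;\mathbf H\mathbf X+N|U,\mathbf H)+o(\log P),$$

*where the error term depends only on $P$ and the laws of $\mathbf G$ and $\mathbf H$.*

Suppose $\mathcal A$ contains no output of slot $t$, and one of the following holds:

- $t\in\mathcal N_1$;
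- $t\in\mathcal D_1$, and all outputs in $\mathcal A$ precede slot $t$.

Then $\mathbf H_1(t)$ is independent of $(\mathbf X(t),U)$, where $U=(\mathcal A,\Omega\setminus\mathbf H_1(t))$. Lemma 2 yields

$$J(Z(t)|\mathcal A)\le J(Y(t)|\mathcal A)+o(1)/n.\tag{14}$$

A *selection* $V$ on a set $\mathcal T$ picks one output $V(t)\in\{Y(t),Z(t)\}$ for each $t\in\mathcal T$, by a deterministic rule. The state of $V(t)$ is the CSIT state, in slot $t$, of the receiver picked.

**Lemma 3.** *Let $V,V'$ be selections on $\mathcal T$, and let $W$ be a possibly empty set of messages. Put $\gamma_t=J(V(t)|V^{t-1},W)$. With all sums restricted to slots where the selections differ,*

$$J(V'|V,W)\lesssim\sum_{t:\,V(t)\text{ is not }\mathsf P}\gamma_t+\sum_{t:\,V(t)\text{ is }\mathsf P}\frac1n,\tag{15}$$

$$J(V|W)\lesssim J(V'|W)+\sum_{t:\,V'(t)\text{ is not }\mathsf N}\gamma_t.\tag{16}$$

*Proof.* The left side of (15) is at most $\sum_tJ(V'(t)|V^{t-1},W)$. Apply (14) or (14′) when $V(t)$ is not $\mathsf P$, and the single-output bound otherwise.

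For (16), replace $V'(t)$ by $V(t)$ one slot at a time, in increasing order of $t$. The change at slot $t$ is

$$J(V(t)|\mathcal A_t)-J(V'(t)|\mathcal A_t),\qquad \mathcal A_t=\big(W,\ V^{t-1},\ (V'(s))_{s>t}\big).$$

This is always at most $\gamma_t$. If $V'(t)$ is $\mathsf N$, it is at most $o(1)/n$ by (14) or (14′). ∎

Applying the lemma to the two real receivers gives

$$J(Z_{\mathcal T}|Y_{\mathcal T},W)\lesssim J(Y_{\mathcal T}|W)+|\mathcal T\cap\mathcal P_1|,\tag{17}$$

$$J(Z_{\mathcal T}|W)\lesssim J(Y_{\mathcal T}|W)+|\mathcal T\setminus\mathcal N_1|.\tag{18}$$

Inequality (17) plays the role of the local statistical equivalence lemma of [1].

### 6.2 The Single User Bounds

Let $\mathcal T$ contain no slot with perfect CSIT. Put

$$\hat y=J(Y_{\mathcal T}),\qquad \hat z=J(Z_{\mathcal T}),\qquad \iota=\hat y-J(Y_{\mathcal T}|W_1).$$

Then $\hat y\lesssim|\mathcal T|$, and (13) gives $d_1\lesssim1-|\mathcal T|+\iota$.

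Let $c_i=1$ if $\mathcal T\subseteq\mathcal N_i$, and $c_i=2$ otherwise. From (13), (17), (18) and their mirror images,

$$\hat y\lesssim c_2\hat z,\qquad \hat z\lesssim c_1(\hat y-\iota).$$

Hence $d_1\lesssim1-|\mathcal T|/(c_1c_2)$. Taking for $\mathcal T$ the slots with states in $\{\mathsf{NN}\}$, $\{\mathsf{NN},\mathsf{DN}\}$ and $\{\mathsf{NN},\mathsf{ND}\}$ gives the first three terms of $L$.

For the last term, let $\mathcal T$ be all slots without perfect CSIT. Confidentiality and (17′) give

$$\iota\lesssim J(W_1|Z_{\mathcal T})-J(W_1|Y_{\mathcal T},Z_{\mathcal T})\le J(Y_{\mathcal T}|Z_{\mathcal T})\lesssim\hat z\lesssim2(\hat y-\iota).$$

Thus $\iota\lesssim2\lambda_0/3$ and $d_1\le1-\lambda_0/3$. The same arguments apply to user 2, proving (1).

### 6.3 Proof of the Bounds (2)–(4)

By (13) and (13′),

$$d_2\approx J(W_2|Y)\lesssim J(Z|Y,W_1),\qquad z\lesssim J(Y|W_1)+J(Z|Y,W_1).$$

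Using (17) and (18) on all slots with $W=W_1$, we obtain

$$d_1+d_2\lesssim y+p_1,\tag{19}$$

$$2d_1+z\lesssim2y+p_1,\tag{20}$$

$$d_1+z\lesssim y+q_1.\tag{21}$$

Together with $y,z\lesssim1$, these give the following bounds.

| Combination | Bound |
|---|---|
| (21) + (21′) | $d_1+d_2\le q_1+q_2$ |
| (20) + (19′) | $3d_1+d_2\le2+p_1+p_2$ |
| (19) | $d_1+d_2\le1+p_1$ |
| (19) + (21′) | $d_1+2d_2\le1+p_1+q_2$ |
| (20) + (21′) | $2d_1+d_2\le1+p_1+q_2$ |
| (20) + 2 × (21′) | $2d_1+2d_2\le1+p_1+2q_2$ |

The first two rows are (2) and (3). The last four together are (4) for $i=1$. The case $i=2$ is the mirror image.

### 6.4 Proof of the Bound (5)

Define a virtual receiver by

$$V(t)=\begin{cases}Z(t),&t\in\mathcal N_1,\\ Y(t),&t\notin\mathcal N_1.\end{cases}$$

Let

$$\gamma(\mathcal T)=\sum_{t\in\mathcal T}J(V(t)|V^{t-1}),\qquad \Gamma=J(Y|V)+J(Z|V,W_1).$$

Note that $0\le\gamma(\mathcal T)\lesssim|\mathcal T|$. We first bound the sum rate in terms of $\Gamma$, and then bound $\Gamma$ in two ways.

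**The sum rate.** Applying (16) with $V'=Y$ and with $V'=Z$ gives

$$J(V|W_1)\lesssim J(Y|W_1),\qquad J(V|W_2)\lesssim J(Z|W_2)+\gamma(\mathcal F).\tag{22}$$

Subtract these from $J(V,Y|W_1)$ and $J(V,Z|W_2)$, respectively. Since each receiver decodes its own message,

$$J(V|Y)\lesssim J(Y|V,W_1),\qquad J(V|Z)\lesssim J(Z|V,W_2)+\gamma(\mathcal F).$$

Confidentiality gives $d_1\lesssim J(V|Z)+J(W_1|V,Z)$ and $d_2\lesssim J(V|Y)+J(W_2|V)$. Therefore

$$\begin{aligned}
d_1+d_2-\gamma(\mathcal F)
&\lesssim J(W_2|V)+J(Z|V,W_2)+J(W_1|V,Z)+J(Y|V,W_1)\\
&\approx J(Z|V)+J(W_1|V,Z)+J(Y|V,W_1)\\
&=J(Z|V,W_1)+J(W_1|V)+J(Y|V,W_1)\\
&\approx\Gamma.
\end{aligned}\tag{23}$$

The second and fourth lines use the decodability of $W_2$ and $W_1$.

**First bound on $\Gamma$.** Applying (15) with $W$ empty gives

$$J(Y|V)\lesssim\gamma(\mathcal N_1)+\lambda_{NP},\qquad J(Z|V)\lesssim\gamma(\mathcal D_1)+p_1.$$

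Since $J(V)=\gamma(\mathcal P_1)+\gamma(\mathcal D_1)+\gamma(\mathcal N_1)$,

$$\Gamma\lesssim J(V)-\gamma(\mathcal P_1)+p_1+\lambda_{NP}.\tag{24}$$

**Second bound on $\Gamma$.** Let $\mathcal K=\mathcal P_1\cup\mathcal D_1$, so that $Y_{\mathcal K}$ is contained in both $V$ and $Y$. By (17),

$$J(Z|V,W_1)\le J(Z_{\mathcal K}|Y_{\mathcal K},W_1)\lesssim J(Y_{\mathcal K}|W_1)+p_1.$$

By (13) and (22),

$$J(V|Y)\lesssim J(V|Y_{\mathcal K},W_1)=J(V|W_1)-J(Y_{\mathcal K}|W_1)\lesssim y-d_1-J(Y_{\mathcal K}|W_1).$$

Add these two inequalities and use $J(Y|V)=y+J(V|Y)-J(V)$. This gives

$$\Gamma\lesssim2y-d_1+p_1-J(V).\tag{25}$$

**Combining the bounds.** The term $J(V)$ cancels in the sum of (24) and (25). Together with (23),

$$3d_1+2d_2\lesssim2y+2p_1+\lambda_{NP}+2\gamma(\mathcal F)-\gamma(\mathcal P_1).$$

Furthermore,

$$\begin{aligned}
2\gamma(\mathcal F)-\gamma(\mathcal P_1)&\le2\gamma(\mathcal F\setminus\mathcal P_1)+\gamma(\mathcal F\cap\mathcal P_1)\\
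&\lesssim2\lambda_{DD}+2\lambda_{DP}+\lambda_{PD}+\lambda_{PP}\\
&=\xi+p_2-\lambda_{NP}.
\end{aligned}$$

Finally, (21′) and $y,z\lesssim1$ imply $y\lesssim1-(d_2-q_2)^+$. Substitution proves (5) for $i=1$, and the mirror image proves it for $i=2$. This completes the proof of Theorem 1. ∎

## 7. Conclusions

We determined the s.d.o.f. region of the two-user MISO BCCM for every distribution of the nine CSIT states, with either slot-tied or movable delayed reports. One-slot schemes linked by a chain of secret keys achieve the whole region. With slot-tied reports, a virtual receiver yields a bound that depends on how often the two users' reports coincide, and this bound can be active even under symmetry. Multi-antenna receivers and systems with more than two users are not covered here.

## Appendix A. Proof of Lemma 2

Let $Q$ be a Gaussian integer nearest to $\mathbf G\mathbf X/\|\mathbf G\|$. Then $\mathbb E|Q|^2\le2P+2$ and $\big|\mathbf G\mathbf X-\|\mathbf G\|Q\big|\le\|\mathbf G\|$. Hence

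$$I(\mathbf X;\mathbf G\mathbf X+N'|U)\le H(Q|U)+\mathbb E\log(1+\|\mathbf G\|^2).\tag{26}$$

Represent the conditional law of $\mathbf X$ as $\mathbf X=\chi(Q,U,\omega)$, where $\omega$ is independent of $(Q,U,\mathbf H,N)$. Write $\chi_k=\chi(k,U,\omega)$. We can arrange that $|\mathbf G\chi_k/\|\mathbf G\|-k|\le1$ for every Gaussian integer $k$, by setting $\chi_k=k\mathbf G^\dagger/\|\mathbf G\|$ for values of zero conditional probability. It follows that

$$\|\chi_k-\chi_{k'}\|\ge|k-k'|-2.$$

With $Y=\mathbf H\mathbf X+N$,

$$I(\mathbf X;Y|U,\mathbf H)=I(Q,\omega;Y|U,\mathbf H)\ge H(Q|U)-H(Q|Y,U,\mathbf H,\omega).\tag{27}$$

It remains to show that the last entropy is $o(\log P)$.

Let $f$ be the density of $\mathbf H$, and fix $\epsilon>0$. Choose $K$ so that, for all large $P$, the event

$$\mathcal E_0=\{\|\mathbf H\|\le K,\ f(\mathbf H)\le K,\ |N|\le K,\ |Q|\le P\}$$

has probability at least $1-\epsilon$. For every $\mathbf a\ne0$, bounding the density by $K$ and computing a volume gives

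$$\Pr\big[\|\mathbf H\|\le K,\ f(\mathbf H)\le K,\ |\mathbf H\mathbf a|\le2K\big]\le C/\|\mathbf a\|^2,$$

where $C$ depends only on $K$ and $M$.

From $(Y,U,\mathbf H,\omega)$, form the list

$$\mathcal L=\{k:\ |k|\le P,\ |Y-\mathbf H\chi_k|\le K\}.$$

On $\mathcal E_0$, this list contains $Q$, and each of its members satisfies $|\mathbf H(\chi_k-\chi_Q)|\le2K$. Since $\mathbf H$ is independent of $(Q,U,\omega)$,

$$\mathbb E\big[\#\mathcal L\cdot\mathbf 1_{\mathcal E_0}\big]\le O(1)+\sum_{3\le|k|\le2P}\frac C{(|k|-2)^2}=O(\log P).$$

By Markov's inequality, the event $\mathcal E=\mathcal E_0\cap\{\#\mathcal L\le\log^2P\}$ fails with probability $\rho\le2\epsilon$ for all large $P$.

A Gaussian-integer random variable with second moment $s$ has entropy at most $\log(1+s)+O(1)$. Conditioning on whether $\mathcal E$ occurs therefore gives

$$\begin{aligned}
H(Q|Y,U,\mathbf H,\omega)&\le2\log\log P+\rho\log\left(1+\frac{2P+2}\rho\right)+O(1)\\
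&\le2\epsilon\log P+O(\log\log P).
\end{aligned}$$

None of the constants or thresholds depends on the law of $(\mathbf X,U)$. Since $\epsilon$ is arbitrary, (26) and (27) prove the lemma. ∎

## Appendix B. Proof of Theorem 2

### B.1 Converse for Movable Reports

Given a code, relabel each non-$\mathsf P$ slot of user $i$ as $\mathsf D$ if its channel is ever reported, and as $\mathsf N$ otherwise. If necessary, relabel further $\mathsf N$ slots as $\mathsf D$ to restore the original number of $\mathsf D$ slots. The code is valid for this slot-tied pattern, which has the same $p_i$, $\delta_i$ and $\lambda_0$.

The proof in Section 6 uses only the empirical fractions of the block, and its error terms are uniform over patterns. Hence (2)–(4) hold. Moreover, the new pattern satisfies

$$\lambda_{NN}\ge\lambda_0-\delta_1-\delta_2,\qquad \lambda_{NN}+\lambda_{DN}\ge\lambda_0-\delta_2,\qquad \lambda_{NN}+\lambda_{ND}\ge\lambda_0-\delta_1.$$

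Thus $L\ge L'$, and (1) gives $d_i\le1-L'$.

### B.2 Achievability for Movable Reports

Let the $\mathsf D$ slots of each frame report channels of the preceding frame. Run the construction of Lemma 1 separately on the odd and the even frames, so that every report arrives before it is needed. Any set of non-$\mathsf P$ slots of user $i$ with fraction at most $\delta_i$ can now serve as its delayed slots. We follow Section 5 with this additional freedom.

In Case A, the definition of $L'$ gives

$$\min(L',\delta_1)+\min(L',\delta_2)\ge\lambda_0-L'.$$

We can therefore choose $\beta_1\le\min(L',\delta_1)$ and $b_1\le\min(L',\delta_2)$ with sum $\lambda_0-L'$, placed disjointly in the slots without perfect CSIT. Case B is unchanged.

In Case C, take $\bar\Delta_i=\delta_i$. Step 1 then proves (9) from (2)–(4) alone. In Step 2, cover as many of the slots without perfect CSIT as possible. This gives

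$$x=\max\{\lambda_{PP},\ d_1+d_2-1\}\le d_2.$$

Again maximize $x$ subject to $x\le d_2$. If $x<d_2$ and both users had delayed slots outside the overlap, moving some of one user's slots onto the other's would increase $x$. Consequently $b_1b_2=0$ in Step 3. Hence $b_1+b_2\le\Delta$, and (9) implies (8).

### B.3 Unrestricted Reports

Replacing every $\mathsf N$ by $\mathsf D$ gives a slot-tied channel in which the transmitter knows at least as much. Conversely, if $\delta_1,\delta_2>0$, every long frame contains a report from each user, and these reports reveal the whole preceding frame. The odd–even schedule of Appendix B.2 therefore achieves the region of that slot-tied channel.

That channel has $q_i=1$, $L=\lambda_0/3$ and $\xi=2-p_1-p_2$. Bound (2) is redundant, and (4) becomes $d_1+d_2\le1+p_i$. Bound (5) becomes $3d_i+2d_j\le4+p_i$, which follows from (4) and $d_1,d_2\le1$. This gives part b). ∎
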